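\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\frh}{\mathfrak{h}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\frw}{\mathfrak{w}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

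\begin{document}

\title{Morphisms of Higher Derived Brackets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cattaneo and Sch\"atz found a formula for the $L_\infty$-isomorphism of higher
derived brackets induced by a gauge flow, and conjectured that it works for every
Lie algebra morphism preserving the kernel of the projection. We prove this, in a
form valid over any commutative ring, together with a converse: Voronov's
construction identifies the category of $L_\infty$-algebras and all
$L_\infty$-morphisms with a localization of the category of V-data. In
characteristic zero no other formula is functorial. As an application, the
$L_\infty$-algebra of a submanifold of a Poisson manifold is shown to be
functorial for transverse Poisson maps.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{V1,V2} Th.~Voronov constructed an $L_\infty$-algebra from a graded Lie
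algebra $\frh=\fra\oplus\frp$, with $\fra$ an abelian subalgebra and $\frp$ a
subalgebra, and a suitable derivation of square zero. We call such a package a
V-datum. Cattaneo and Sch\"atz \cite[Theorems~3.1 and~3.2]{CS} showed that a flow
$\phi_t$ of automorphisms of $\frh$ whose generator preserves $\frp$ induces
$L_\infty$-isomorphisms, provided the flow is formal or a certain differential
equation has unique solutions. Their result is the usual tool for showing that
derived brackets do not depend on auxiliary choices; see, e.g., \cite{LOTV,KO}.
They noticed that their formula involves $\phi_t$ but not its generator. They
therefore conjectured that it applies to every automorphism respecting $\frp$,
and even to endomorphisms.

We first prove the conjecture in full (Theorem~\ref{functor}). Every morphism
$\phi\colon\frh_1\to\frh_2$ with $\phi(\frp_1)\subset\frp_2$ that relates the
derivations induces an $L_\infty$-morphism $U_\phi$, and
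$U_{\psi\phi}=U_\psi U_\phi$. The denominators in the formula of \cite{CS} can be
removed, and the result holds over any commutative ring.

One then wants to know which $L_\infty$-morphisms arise in this way, and which
relations they satisfy. Our main result (Theorem~\ref{localization}) answers both
questions. If one inverts the morphisms that are bijective on $\frh/\frp$, the
category of V-data becomes \emph{equivalent} to the category of
$L_\infty$-algebras and all $L_\infty$-morphisms. Curvature is allowed, and
morphisms are not taken up to homotopy. We deduce that, over a field of
characteristic zero, $\phi\mapsto U_\phi$ is the only functor extending the
obvious one on morphisms that preserve both $\fra$ and $\frp$
(Theorem~\ref{unique}).

Section~\ref{s:hyp} examines the hypotheses. There we determine which
$L_\infty$-morphisms come from a single $\phi$, show that functoriality cannot be
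extended to $L_\infty$-morphisms between the Lie algebras $\frh$, and remove the
assumption that $\fra$ is an abelian subalgebra. In Section~\ref{s:app} we show
that the $L_\infty$-algebra of a submanifold of a Poisson manifold \cite{OP,CF}
is a contravariant functor for all transverse Poisson maps. In \cite{CS} its
isomorphism class was shown to be invariant under Poisson diffeomorphisms.

The closest work since \cite{CS} is that of Bandiera \cite{Ba} and Bordemann
\cite{Bo}. Extending \cite{V2}, Bandiera describes flat derived brackets as a
homotopy fibre of $\frp\to\frh$ and allows $\fra$ to be a non-abelian subalgebra.
Bordemann obtains the brackets, for an arbitrary complement, from the module
induced from the trivial $\frp$-module. In characteristic zero the mere existence
of an induced $L_\infty$-morphism can be extracted from these descriptions. Our
proof of Theorem~\ref{functor} adopts Bordemann's point of view, which is dual to
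the classical realization of $\frh$ by formal vector fields \cite{Bl}. What it
adds is the identification with the conjectured formula and an argument that
avoids the Poincar\'e--Birkhoff--Witt theorem. It is known that every
$L_\infty$-\emph{algebra} comes from a V-datum \cite{V1,FZ}; the content of
Theorem~\ref{localization} is the statement about morphisms. Its proof uses the
wreath product of Lie algebras and its triangular action, as in \cite{CH}. Ait
Mohamed and Mayrand \cite{AM} recently obtained a converse of a different kind,
characterizing the isomorphisms that come from changes of tubular neighbourhood
of a coisotropic submanifold.

\section{Derived brackets as a representation}

We recall Voronov's construction in a form suited to the study of morphisms.

\subsection{Preliminaries}

Unless stated otherwise, $\Bbbk$ is an arbitrary commutative ring. Modules are
$\mathbb Z$-graded, and $\Hom$, commutators and tensor products are understood in
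the graded sense. The symbol $\pm$ stands for the Koszul sign. Of a graded Lie
algebra we require only graded skew-symmetry and the Jacobi identity.

Let $S(V)$ be the tensor algebra of $V$ modulo the relations
$vw=(-1)^{|v||w|}wv$. It is a bialgebra in which $V$ is primitive. We write
$\Delta$ for the coproduct, $\varepsilon$ for the counit, $\pr\colon S(V)\to V$
for the projection, and $\mu_v$ for left multiplication by $v\in V$. Given
$v_1,\dots,v_n$ and $I\subset\{1,\dots,n\}$, let $v_I$ be the product of the
$v_i$, $i\in I$, in increasing order.

A \textsf{vector field} on $V$ is an operator $X$ on $S(V)$, and a \textsf{formal
map} from $V$ to $W$ is a degree $0$ linear map $F\colon S(V)\to S(W)$, such that
for all $n\ge0$
\begin{align}
X(v_1\cdots v_n)&=\sum_{I\sqcup J=\{1,\dots,n\}}\pm(\pr Xv_I)\,v_J,\label{vf}\\
F(v_1\cdots v_n)&=\sum_{\{B_1,\dots,B_k\}}\pm(\pr Fv_{B_1})\cdots(\pr Fv_{B_k}).
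\label{fm}
\end{align}
The second sum runs over partitions of $\{1,\dots,n\}$ into nonempty blocks; in
particular $F1=1$. The Taylor coefficients $X^n=\pr X|_{S^n(V)}$, $n\ge0$, and
$F^n=\pr F|_{S^n(V)}$, $n\ge1$, may be prescribed freely. Vector fields are
coderivations and formal maps are coalgebra morphisms. If $\mathbb Q\subset\Bbbk$,
every coderivation, and every coalgebra morphism fixing $1$, is of this form.

We use the following standard consequences of \eqref{vf} and \eqref{fm}. Formal
maps are closed under composition, and $F$ is invertible if and only if $F^1$ is.
Vector fields form a graded Lie algebra $\frX(V)$, which contains the $\mu_v$, and
\begin{equation}\label{taylor}
\pr\,[X,\mu_v]=\pr X\mu_v .
\end{equation}
Let $f*g$ denote $(f\otimes g)\Delta$ followed by multiplication. Then
\begin{equation}\label{along}
FX=(\pr FX)*F,\qquad YF=(\pr YF)*F
\end{equation}
for $X\in\frX(V)$ and $Y\in\frX(W)$. For the first identity, single out in
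\eqref{fm} the block containing the factor $\pr Xv_I$. For the second, use
$Y=(\pr Y)*\id$ and the fact that $F$ is a coalgebra morphism. By \eqref{along},
an invertible formal map conjugates vector fields into vector fields.

\begin{Definition}
An \textsf{$L_\infty$-algebra} is a module $V$ with a vector field $Q$ of degree
$1$ such that $Q\circ Q=0$. It is \textsf{flat} if $Q1=0$. An
\textsf{$L_\infty$-morphism} is a formal map $F$ with $FQ_V=Q_WF$. It is
\textsf{linear} if $F^n=0$ for $n\ge2$. We denote the resulting category by
$\calL$.
\end{Definition}

\subsection{V-algebras and their modules}

A \textsf{V-algebra} is a graded Lie algebra $\frh$ with a decomposition
$\frh=\fra\oplus\frp$ as a graded module, where $\fra$ and $\frp$ are subalgebras
and $\fra$ is abelian. The projection onto $\fra$ is always written $\Pi$.

An \textsf{adapted derivation} is a derivation $E$ of $\frh$ together with an
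element $c\in\fra$ of the same degree such that $E-\ad c$ preserves $\frp$. (For
$E=\hat E+[P,\cdot]$ as in \cite{CS}, take $c=\Pi P$.) Its higher derived
brackets are the Taylor coefficients of the vector field $Q_E$ on $\fra$ given by
\[
Q_E1=c,\qquad Q_E^n(a_1\cdots a_n)=\Pi[\cdots[Ea_1,a_2],\dots,a_n]\quad(n\ge1).
\]
They are graded symmetric because $\fra$ is abelian. For $x\in\frh$ we regard
$\ad x$ as adapted, with $c=\Pi x$, and put $\rho(x):=Q_{\ad x}$. Thus
$\rho(x)1=\Pi x$, and $\rho(a)=\mu_a$ for $a\in\fra$.

The next identity is a form of Voronov's theorems \cite{V1,V2}; see also
\cite[Theorem~1.2]{Ba}. We include a proof valid over $\Bbbk$.

\begin{Lemma}\label{commute}
One has $[Q_E,\rho(x)]=\rho(Ex)$ for all adapted $E$ and all $x\in\frh$. In
particular, $\rho$ makes $S(\fra)$ an $\frh$-module, which is generated by $1$.
\end{Lemma}

\begin{proof}
Consider the vector fields $B(E,x)=[Q_E,\rho(x)]-\rho(Ex)$. We have
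\[
B(E,x)1=\Pi E\Pi x+\Pi[c,x]-\Pi Ex=-\Pi(E-\ad c)(x-\Pi x)=0 .
\]
By \eqref{taylor}, $[Q_E,\mu_a]=\rho(Ea)$ for $a\in\fra$, and in particular
$[\rho(x),\mu_a]=\rho([x,a])$. The Jacobi identity and the Leibniz rule for $E$
now give
\[
[B(E,x),\mu_a]=B(E,[x,a])+(-1)^{|x||a|}B(\ad(Ea),x).
\]
By induction on $n$, all $B(E,x)$ vanish on $S^n(\fra)$.
\end{proof}

\begin{Lemma}\label{induced}
Let $N$ be an $\frh$-module and $\nu\in N$ an element of degree $0$ with
$\frp\nu=0$. There is a unique $\frh$-linear map $T\colon S(\fra)\to N$ with
$T1=\nu$.
\end{Lemma}

\begin{proof}
We must set $T(a_1\cdots a_n)=a_1\cdots a_n\nu$, and this is well defined since
$\fra$ is abelian. Put $B(x)=xT-T\rho(x)$. Then $B(x)1=(x-\Pi x)\nu=0$ and
\[
B(x)\mu_a=B([x,a])+(-1)^{|x||a|}aB(x).
\]
By induction on $n$, all $B(x)$ vanish on $S^n(\fra)$.
\end{proof}

\begin{Definition}
A \textsf{V-datum} is a V-algebra with an adapted derivation $E$ of degree $1$
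such that $E\circ E=0$ and $Q_Ec=0$. It is \textsf{flat} if $c=0$.
\end{Definition}

If $2$ is invertible, the condition $Q_Ec=0$ reads $\Pi Ec=0$. This is the
vanishing of the Jacobiator without arguments, and it holds for $E=\ad P$ with
$[P,P]=0$. For a V-datum, $Q_E\circ Q_E$ kills $1$ and, by Lemma~\ref{commute},
commutes with every $\rho(x)$. Hence it vanishes, and
\[
D(\frh):=(\fra,Q_E)
\]
is an $L_\infty$-algebra. Given several V-data $\frh_i$, we write
$\fra_i,\frp_i,E_i,c_i,\rho_i,Q_i$ for the associated objects.

\begin{Example}[\cite{V1,FZ}]\label{universal}
Let $(V,Q)$ be an $L_\infty$-algebra. In $\frh=\frX(V)$ take
$\frp=\{X:X1=0\}$, $\fra=\{\mu_v:v\in V\}$ and $E=\ad Q$, and identify $\fra$
with $V$. By \eqref{taylor}, $\rho(X)=X$. So $\frX(V)$ is a V-datum and
$D(\frX(V))=(V,Q)$.
\end{Example}

\subsection{Morphisms}

By a \textsf{morphism} of V-algebras we mean a morphism of graded Lie algebras
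$\phi\colon\frh_1\to\frh_2$ with $\phi(\frp_1)\subset\frp_2$. We call it
\textsf{split} if also $\phi(\fra_1)\subset\fra_2$; these are the morphisms of
\cite[\S2.3]{CS}. We call it \textsf{\'etale} if the induced map
$\frh_1/\frp_1\to\frh_2/\frp_2$ is bijective.

Adapted derivations $E_1$, $E_2$ are \textsf{$\phi$-related} if
$E_2\phi=\phi E_1$ and $c_2=\Pi\phi c_1$. For instance, $\ad x$ and $\ad\phi x$
are $\phi$-related. V-data, with the morphisms that relate their derivations,
form a category $\calV$. We write $\calE$ for its class of \'etale morphisms, and
$\calV[\calE^{-1}]$ for the category obtained by formally inverting them.

\section{Induced morphisms}

Our first theorem contains the conjecture of \cite[\S3]{CS}.

\begin{Theorem}\label{functor}
Let $\phi\colon\frh_1\to\frh_2$ be a morphism of V-algebras.
\begin{enumerate}
\item[(i)] There is a unique linear map $U_\phi\colon S(\fra_1)\to S(\fra_2)$ with
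$U_\phi1=1$ and $U_\phi\rho_1(x)=\rho_2(\phi x)U_\phi$ for all $x\in\frh_1$.
One has $U_{\id}=\id$ and $U_{\psi\phi}=U_\psi U_\phi$.
\item[(ii)] $U_\phi$ is a formal map. Its Taylor coefficients
$u_\phi=\pr U_\phi$ are given by $u_\phi(a)=\Pi\phi a$ and
\begin{equation}\label{recursion}
u_\phi(a_1\cdots a_n)=\sum_{\{B_1,\dots,B_k\}}\pm
\Pi[\cdots[\phi a_1,u_\phi(a_{B_1})],\dots,u_\phi(a_{B_k})],
\end{equation}
where the sum runs over partitions of $\{2,\dots,n\}$. If
$\mathbb Q\subset\Bbbk$, they coincide with the maps defined by the formula
\eqref{CSformula} of Cattaneo and Sch\"atz.
\item[(iii)] $Q_{E_2}U_\phi=U_\phi Q_{E_1}$ for all $\phi$-related adapted
derivations $E_1$, $E_2$.
\item[(iv)] $U_\phi$ is invertible if and only if $\phi$ is \'etale.
\end{enumerate}
In particular, $D(\phi):=U_\phi$ defines a functor $D\colon\calV\to\calL$.
\end{Theorem}

For split $\phi$, the map $U_\phi$ is the linear morphism $S(\phi|_{\fra_1})$.
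The isomorphisms of \cite{CS} are obtained for $\phi=\phi_t$ with
$\phi_t(\frp)=\frp$, over $\Bbbk=\R$ or $\R[[t]]$. The converse is as follows.

\begin{Theorem}\label{localization}
The functor $D$ induces an equivalence of categories
\[
\calV[\calE^{-1}]\xrightarrow{\ \simeq\ }\calL .
\]
More precisely, let $\frh_1$ and $\frh_2$ be V-data. Every $L_\infty$-morphism
$F\colon D(\frh_1)\to D(\frh_2)$ equals $U_rU_j^{-1}U_iU_q^{-1}$ for an explicit
diagram
\begin{equation}\label{zigzag}
\frh_1\xleftarrow{\ q\ }\frk_F\xrightarrow{\ i\ }\frw
\xleftarrow{\ j\ }\frh_1\times\frh_2\xrightarrow{\ r\ }\frh_2
\end{equation}
in $\calV$ with $q$ and $j$ \'etale, and any two zigzags inducing $F$ are equal
in $\calV[\calE^{-1}]$. If $F$ is an isomorphism, then
$F=U_{\psi_2}^{-1}U_{\psi_1}$ for \'etale morphisms $\psi_1$, $\psi_2$ with a
common target. The same statements hold for the full subcategories of flat
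objects.
\end{Theorem}

\begin{Theorem}\label{unique}
Let $\Bbbk$ be a field of characteristic zero. A functor $\calV\to\calL$ that
agrees with $D$ on objects and on split morphisms is equal to $D$. The same holds
for the full subcategories of flat objects.
\end{Theorem}

The three theorems are proved in the next three subsections.

\subsection{The induced formal map}

We need the following version of Cayley's expansion of a product of vector
fields. It is proved in the Appendix.

\begin{Lemma}\label{cayley}
Let $X_1,\dots,X_n\in\frX(W)$ be homogeneous. For $B\subset\{1,\dots,n\}$ let
$X_B$ be the composite of the $X_i$, $i\in B$, in increasing order, and put
$y_B=\pr X_B1$. Then
\[
X_1\cdots X_n1=\sum_{\{B_1,\dots,B_k\}}\pm\,y_{B_1}\cdots y_{B_k},
\]
where the sum runs over partitions of $\{1,\dots,n\}$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{functor}]
(i) Regard $S(\fra_2)$ as an $\frh_1$-module through $\rho_2\phi$. The element
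$1$ is killed by $\frp_1$ precisely because $\phi(\frp_1)\subset\frp_2$.
Lemma~\ref{induced} gives existence and uniqueness, and uniqueness gives
functoriality. Explicitly,
\begin{equation}\label{closed}
U_\phi(a_1\cdots a_n)=\rho_2(\phi a_1)\cdots\rho_2(\phi a_n)1 .
\end{equation}

(ii) Lemma~\ref{cayley} with $X_i=\rho_2(\phi a_i)$ says that $U_\phi$ satisfies
\eqref{fm}. Moreover
$u_\phi(a_1\cdots a_n)=\pr\rho_2(\phi a_1)U_\phi(a_2\cdots a_n)$. Expanding the
last factor by \eqref{fm} gives \eqref{recursion}.

Now let $\mathbb Q\subset\Bbbk$ and $n\ge2$. The left side of \eqref{recursion}
is graded symmetric, so we may average over the $n$ choices of the argument that
is put first. A partition of the other arguments into blocks of sizes
$l_1,\dots,l_k$ can be written as an ordered list of ordered blocks in
$k!\,l_1!\cdots l_k!$ ways. Hence
\begin{multline}\label{CSformula}
U^n_\phi(a_1\cdots a_n)=\sum_{\sigma\in\Sigma_n}\sum_{k\ge1}\
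\sum_{\substack{l_1+\dots+l_k=n-1\\ l_1,\dots,l_k\ge1}}
\frac{\pm1}{n\,k!\,l_1!\cdots l_k!}\\
\Pi[\cdots[\phi a_{\sigma(1)},
U_\phi^{l_1}(a_{\sigma(2)}\cdots a_{\sigma(l_1+1)})],\dots,
U_\phi^{l_k}(a_{\sigma(n-l_k+1)}\cdots a_{\sigma(n)})].
\end{multline}
Together with $U^1_\phi=\Pi\phi$, this is the recursion of \cite[\S3.2]{CS}.

(iii) Put $Z=Q_{E_2}U_\phi-U_\phi Q_{E_1}$. Then $Z1=c_2-\Pi\phi c_1=0$. By (i)
and Lemma~\ref{commute},
\[
Z\rho_1(x)-(-1)^{|E_1||x|}\rho_2(\phi x)Z
=\rho_2(E_2\phi x-\phi E_1x)U_\phi=0 .
\]
Since $1$ generates $S(\fra_1)$, we get $Z=0$.

(iv) The coefficient $U^1_\phi$ is the induced map
$\frh_1/\frp_1\to\frh_2/\frp_2$.
\end{proof}

\begin{Remark}\label{transfer}
Suppose an \'etale morphism of V-algebras relates two adapted derivations of
degree $1$ and square zero. By (iii) and (iv), if one of them defines a V-datum,
so does the other.
\end{Remark}

\subsection{Realization by zigzags}\label{s:zigzag}

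We prove Theorem~\ref{localization}. By Theorem~\ref{functor}(iv), $D$ descends
to $\calV[\calE^{-1}]$, and by Example~\ref{universal} it is essentially
surjective. Fix V-data $\frh_1,\frh_2$ and an $L_\infty$-morphism
$F\colon D(\frh_1)\to D(\frh_2)$, and write $S_i=S(\fra_i)$.

The product $\frh_1\times\frh_2$ is a V-datum. Its module is $S_1\otimes S_2$,
with vector field $\tilde Q=Q_1\otimes\id+\id\otimes Q_2$. Let $r$ be the
projection onto $\frh_2$.

\smallskip
\emph{Step 1: the wreath product.}
Equip $\Hom(S_1,\frh_2)$ with the Lie bracket
$[f,g]=[\cdot,\cdot]\circ(f\otimes g)\circ\Delta$. Vector fields are
coderivations, so $\frX(\fra_1)$ acts on this Lie algebra by the derivations
$X\cdot f=-(-1)^{|X||f|}fX$. Hence $\frh_1$ acts through $\rho_1$, and we set
\[
\frw=\frh_1\ltimes\Hom(S_1,\frh_2),\qquad
E_\frw(x,f)=(E_1x,\;E_2f+Q_1\cdot f).
\]
Composition with $E_2$ is a derivation of $\Hom(S_1,\frh_2)$ that graded commutes
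with the action of $\frX(\fra_1)$. Since $[Q_1,\rho_1(x)]=\rho_1(E_1x)$, it
follows that $E_\frw$ is a derivation. It has square zero because $E_1$, $E_2$
and $Q_1$ do. As $\varepsilon X=0$ for every vector field $X$, the map
\[
j\colon\frh_1\times\frh_2\to\frw,\qquad j(x,y)=(x,y\varepsilon),
\]
is a morphism of Lie algebras commuting with the derivations. Put
\[
\fra_\frw=j(\fra_1\times\fra_2),\qquad
\frp_\frw=\{(x,f):x\in\frp_1,\ f(1)\in\frp_2\},\qquad
c_\frw=j(c_1,c_2).
\]
We have $[f,g](1)=[f(1),g(1)]$, and $(X\cdot f)(1)=0$ whenever $X1=0$. So
$\frp_\frw$ is a subalgebra, and it is complementary to $\fra_\frw$. Since
$(Q_1-\rho_1(c_1))1=0$, the second component of $(E_\frw-\ad c_\frw)(x,f)$ takes
the value $(E_2-\ad c_2)f(1)$ at $1$. Thus $E_\frw$ is adapted. The morphism $j$
is split and \'etale, so $\frw$ is a V-datum by Remark~\ref{transfer}.

Let $\alpha\colon\frh_2\otimes S_2\to S_2$ be the action $\rho_2$. Define
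operators on $S_1\otimes S_2$ by
\[
\lambda(f)=(\id\otimes\alpha)(\id\otimes f\otimes\id)(\Delta\otimes\id),
\qquad \lambda(x,f)=\rho_1(x)\otimes\id+\lambda(f).
\]
They satisfy
\[
[\lambda(f),\lambda(g)]=\lambda([f,g]),\quad
[X\otimes\id,\lambda(f)]=\lambda(X\cdot f),\quad
[\id\otimes Q_2,\lambda(f)]=\lambda(E_2f).
\]
The first identity follows from coassociativity and cocommutativity of $\Delta$,
the second from the coderivation property of $X\in\frX(\fra_1)$, and the third
from Lemma~\ref{commute}. Hence $\lambda$ is a representation of $\frw$, and
$[\tilde Q,\lambda(w)]=\lambda(E_\frw w)$ for $w\in\frw$.

\smallskip
\emph{Step 2: the stabilizer of the graph.}
Let $\Gamma=(\id\otimes F)\Delta\colon S_1\to S_1\otimes S_2$, and put
\[
\frk_F=\{(x,f)\in\frw:\lambda(x,f)\Gamma=\Gamma\rho_1(x)\}.
\]
This is a subalgebra. It is stable under $E_\frw$, because $FQ_1=Q_2F$ implies
$\tilde Q\Gamma=\Gamma Q_1$. Let $i$ be its inclusion into $\frw$, and define
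$q\colon\frk_F\to\frh_1$ by $q(x,f)=x$. With
$f\star F:=\alpha(f\otimes F)\Delta$ we have
\[
\lambda(x,f)\Gamma-\Gamma\rho_1(x)
=\bigl(\id\otimes(f\star F-F\rho_1(x))\bigr)\Delta .
\]
Applying $\varepsilon\otimes\id$, we see that
\begin{equation}\label{stabilizer}
(x,f)\in\frk_F\iff f\star F=F\rho_1(x).
\end{equation}
Evaluation at $1$ shows that elements of $\frk_F$ satisfy
\begin{equation}\label{atone}
\Pi f(1)=F^1(\Pi x).
\end{equation}

If $f$ takes values in $\fra_2$, then $f\star F=f*F$. So, by \eqref{along} and
\eqref{stabilizer},
\[
s(x):=(x,\;u\rho_1(x))=(x,\;-\rho_1(x)\cdot u),\qquad u:=\pr F,
\]
lies in $\frk_F$, and $s$ is a section of $q$. It is a morphism of Lie algebras,
since $\Hom(S_1,\fra_2)$ is abelian. Put
\[
\fra_\frk=s(\fra_1),\qquad\frp_\frk=q^{-1}(\frp_1),\qquad c_\frk=s(c_1).
\]
Then $\frk_F$ is a V-algebra and $q$ is split and \'etale. By \eqref{atone},
$\frp_\frk=\frk_F\cap\frp_\frw$. Evaluating $FQ_1=Q_2F$ at $1$ gives
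$F^1c_1=c_2$, so \eqref{atone} also yields $c_\frk-c_\frw\in\frp_\frw$. Hence the
restriction of $E_\frw$ is adapted, and both $i$ and $q$ relate the derivations.
By Remark~\ref{transfer}, $\frk_F$ is a V-datum. This completes the construction
of \eqref{zigzag}. We denote by
\[
R(F):=r\,j^{-1}\,i\,q^{-1}
\]
the resulting morphism of $\calV[\calE^{-1}]$.

\smallskip
\emph{Step 3: $D$ is full.}
The vector $1\otimes1$ is killed by $\lambda(\frp_\frw)$. Lemma~\ref{induced}
gives a $\frw$-linear map $\theta\colon S(\fra_\frw)\to S_1\otimes S_2$ with
$\theta1=1\otimes1$. We claim that
\[
\theta U_i=\Gamma U_q,\qquad(\varepsilon\otimes\id)\theta U_j=U_r .
\]
Indeed, both sides of the first equation are $\frk_F$-linear, both sides of the
second are $(\frh_1\times\frh_2)$-linear, and in each case they agree on $1$.
Therefore
\[
D(R(F))=U_rU_j^{-1}U_iU_q^{-1}=(\varepsilon\otimes\id)\theta U_iU_q^{-1}
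=(\varepsilon\otimes\id)\Gamma=F .
\]

\smallskip
\emph{Step 4: $D$ is faithful.}
Observe that a Lie algebra morphism from a V-datum to $\frk_F$ that commutes with
the derivations lies in $\calV$ as soon as its composite with $q$ does. This is
because $\frp_\frk=q^{-1}(\frp_1)$ and $qc_\frk=c_1$.

Let $\psi\colon\frh_2\to\frh_3$ be a morphism in $\calV$, and mark with primes
the diagram \eqref{zigzag} for $U_\psi F$. The map $\psi_*(x,f)=(x,\psi f)$ is a
morphism $\frw\to\frw'$ in $\calV$. By Theorem~\ref{functor}(i),
\[
(\psi f)\star(U_\psi F)=U_\psi\circ(f\star F).
\]
So, by \eqref{stabilizer} and the observation, $\psi_*$ restricts to a morphism
$\frk_F\to\frk_{U_\psi F}$ in $\calV$. We have
\[
q'\psi_*=q,\quad i'\psi_*=\psi_*i,\quad
\psi_*j=j'(\id\times\psi),\quad r'(\id\times\psi)=\psi r,
\]
whence $R(U_\psi F)=\psi R(F)$. If $\psi$ is \'etale, we may substitute
$F=U_\psi^{-1}F'$ and obtain $R(U_\psi^{-1}F')=\psi^{-1}R(F')$. The morphisms
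$\psi$ and $\psi^{-1}$ generate $\calV[\calE^{-1}]$, so
\begin{equation}\label{natural}
R(D(z)F)=z\,R(F)
\end{equation}
for every morphism $z$ of $\calV[\calE^{-1}]$ with source $\frh_2$.

Now take $\frh_2=\frh_1$ and $F=\id$. By \eqref{stabilizer}, $\delta(x)=j(x,x)$
lies in $\frk_{\id}$. As $q\delta=\id$, the map $\delta$ is a morphism in $\calV$
representing $q^{-1}$. Thus $R(\id)$ is the diagonal followed by $r$, that is,
$R(\id)=\id$. Equation \eqref{natural} now gives $R(D(z))=z$ for all $z$. Hence
$D$ is faithful.

\smallskip
\emph{Step 5: the remaining statements.}
If $F$ is invertible, take the V-datum $\frX(\fra_2)$ of Example~\ref{universal},
and put $\psi_1(x)=F\rho_1(x)F^{-1}$ and $\psi_2=\rho_2$. By Lemma~\ref{commute}
and the identity $\psi_1(x)1=F^1\Pi x$, these are \'etale morphisms in $\calV$.
By Theorem~\ref{functor}(i), $U_{\psi_1}=F$ and $U_{\psi_2}=\id$. Finally, all the
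constructions above take flat objects to flat objects. \qed

\begin{Remark}
The theorem also holds for the localization $\mathcal C$ of $\calV$ at $\calE$ in
the sense of $\infty$-categories. Fix $\frh_1$. By Step~4, \eqref{zigzag} is a
zigzag of natural transformations on the category of pairs $(\frh_2,F)$. It thus
defines a transformation from $\calL(D\frh_1,D-)$ to
$\Map_{\mathcal C}(\frh_1,-)$ as functors on $\calV$, and hence on $\mathcal C$,
since both functors invert $\calE$. By $R(\id)=\id$ and the Yoneda lemma, it is
left inverse to the transformation induced by $D$. So the mapping spaces of
$\mathcal C$ are retracts of discrete spaces, and
$\mathcal C\simeq\calV[\calE^{-1}]$.
\end{Remark}

\subsection{Uniqueness of the functor}

We prove Theorem~\ref{unique}; the argument is the same in the flat case. Let $G$
be a functor as in the statement.

For each V-datum, $\rho\colon\frh\to\frX(\fra)$ is a split morphism in $\calV$, so
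$G(\rho)=U_\rho=\id$. If $\phi$ is \'etale, then $\rho_2\phi$ is $\rho_1$ followed
by conjugation with $U_\phi$, which is an isomorphism in $\calV$. So $G(\phi)$ is
invertible, and $G$ descends to $\calV[\calE^{-1}]$. For an $L_\infty$-morphism
$F$ from $V$ to $W$ put $\Theta(F)=G(R(F))$, where
$R(F)\colon\frX(V)\to\frX(W)$. By Theorem~\ref{localization}, $\Theta$ is an
endofunctor of $\calL$, it is the identity on objects, and $G=\Theta D$. If $F$ is
linear, then $s(a)=j(a,F^1a)$ for $a\in V$. All arrows in \eqref{zigzag} are then
split, so $\Theta(F)=F$. It remains to show that this forces $\Theta=\id$.

Triples $(V,W,F)$ consisting of two $L_\infty$-algebras and an
$L_\infty$-morphism are defined by multilinear operations $Q_V^k$, $Q_W^k$, $F^k$
and multilinear identities. Their homomorphisms are the pairs of linear
$L_\infty$-morphisms commuting with $F$. Such pairs also commute with
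$\Theta(F)$, because $\Theta$ fixes linear morphisms.

Fix degrees $d_1,\dots,d_n$ and take the free triple on generators $x_i\in V$ of
degree $d_i$. Put $\xi=\Theta(F)^n(x_1\cdots x_n)$. In any triple, for $v_i$ of
degree $d_i$, the element $\Theta(F)^n(v_1\cdots v_n)$ is the image of $\xi$ under
$x_i\mapsto v_i$. The free triple is graded by the number of occurrences of each
generator, and doubling one generator doubles $\xi$. Thus $\xi$ is a combination
of expressions in which every $x_i$ occurs exactly once. The degree of such an
expression is $\sum d_i$ plus the number of operations $Q^k$ in it. Since
$|\xi|=\sum d_i$, no $Q^k$ occurs, and so $\xi=\kappa F^n(x_1\cdots x_n)$ for some
$\kappa\in\Bbbk$. Hence $\Theta(F)^n=\kappa F^n$ on arguments of degrees
$d_1,\dots,d_n$, for every $F$.

We show that $\kappa=1$ by induction on $n$. For $n=1$ take $F=\id$. For $n\ge2$
let $W$ have basis $x_1,\dots,x_n,y,z$, with $|x_i|=d_i$, $|y|=\sum d_i$, and with
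$Q_W^1y=z$ as its only nonzero bracket. Let $F$ be the invertible formal map with
$F^1=\id$ and $F^n(x_1\cdots x_n)=y$, whose higher coefficients vanish on all
other monomials. Let $V$ be the same space with $Q_V=F^{-1}Q_WF$. The element
$Q_V(x_1\cdots x_n)$ is a sum of words of length less than $n$. On such words
$\Theta(F)-F$ vanishes by induction. Therefore
\[
0=(\Theta(F)-F)Q_V(x_1\cdots x_n)=Q_W(\Theta(F)-F)(x_1\cdots x_n)=(\kappa-1)z ,
\]
and $\kappa=1$. \qed

\section{The role of the hypotheses}\label{s:hyp}

\subsection{Flows}

By Theorem~\ref{functor}(iv), an automorphism $\phi$ of $\frh$ with
$\phi(\frp)\subset\frp$ has invertible $U_\phi$ exactly when $\phi(\frp)=\frp$.
Even for a flow, this equality does not follow from the generator preserving
$\frp$.

\begin{Example}
Let $\frh$ be abelian, with a copy of $C^\infty(\R)$ in each of the degrees $0$
and $1$. Let $\frp$ consist of the functions vanishing on $(-\infty,0]$. Let
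$\fra\cong\frh/\frp$ be the image of Seeley's extension operator \cite{Se}, so
that $\Pi$ is continuous. Let $E$ map degree $0$ to degree $1$ by multiplication
with a function $g$ whose zero set is $(-\infty,-1]$, and let $c=0$.

The flow $\phi_tf=f(\cdot-t)$, $t\in[0,1]$, maps $\frp$ into $\frp$, as does its
generator $m=-d/dx$. The derivation $\phi_tE\phi_t^{-1}$ is multiplication by
$g(\cdot-t)$. Its derived brackets all vanish for $t=1$, while its unary bracket
is nonzero for $t=0$. So the two $L_\infty$-algebras are not isomorphic.

Here $\dot\lambda_t=\Pi m\lambda_t$ is the transport equation on $(-\infty,0]$,
and $\lambda_0=0$ forces $\lambda_t(x)=\lambda_0(x-t)=0$. Thus the uniqueness
hypothesis in \cite[Theorem~3.2]{CS} must be understood to hold backwards in time
as well, as it does in the applications given there. It then implies
$\phi_t(\frp)=\frp$, since $\Pi\phi_tv$ solves the equation for every $v\in\frh$.
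\end{Example}

\subsection{Morphisms induced by a single arrow}

\begin{Proposition}\label{image}
Let $\Bbbk$ be a field. An $L_\infty$-morphism $F$ from $V$ to $W$ is of the form
$U_\phi$, for some morphism $\phi$ of V-data inducing $V$ and $W$, if and only if
$F^n(v_1\cdots v_n)=0$ whenever $F^1v_n=0$.
\end{Proposition}

\begin{proof}
Necessity follows from \eqref{closed}, as $\rho_2(\phi a_n)1=U^1_\phi a_n$.

Conversely, choose a linear map $\ell\colon W\to V$ with $F^1\ell F^1=F^1$. Let
$H$ be the invertible formal map with $H^1=\id_W$ and $H^n=F^n\circ S^n(\ell)$ for
$n\ge2$. Since $v-\ell F^1v\in\Ker F^1$, the hypothesis gives $F=H\circ S(F^1)$.
Consider the Lie algebra
\[
\frh_1=\{(X,Y)\in\frX(V)\times\frX(W):FX=YF\}.
\]
The pairs $(\mu_v,H\mu_{F^1v}H^{-1})$ form an abelian subalgebra of $\frh_1$,
complementary to $\frp_1=\{(X,Y)\in\frh_1:X1=0\}$. Take $E_1=\ad(Q_V,Q_W)$. The
first projection is split and \'etale, so $\frh_1$ is a V-datum with
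$D(\frh_1)=(V,Q_V)$ and $\rho_1(X,Y)=X$. The second projection $\phi$ is a
morphism in $\calV$, because $Y1=FX1$. By Theorem~\ref{functor}(i), $U_\phi=F$.
\end{proof}

In particular, if $U^1_\phi=0$ then all $U^n_\phi$ vanish. So an
$L_\infty$-morphism with $F^1=0$ and $F^2\neq0$ is not a composite of a single
$U_\phi$ with isomorphisms. The number of non-\'etale arrows in \eqref{zigzag},
namely two, is therefore optimal.

\subsection{Homotopy morphisms of the Lie algebras}

A flat V-datum is a differential graded Lie algebra, so $\frh[1]$ is an
$L_\infty$-algebra. Let $\calV_\infty$ be the category of flat V-data whose
morphisms are the $L_\infty$-morphisms from $\frh_1[1]$ to $\frh_2[1]$ with Taylor
coefficients sending $S^n(\frp_1[1])$ to $\frp_2[1]$. The description of
$D(\frh)$ as a homotopy fibre suggests extending $D$ to $\calV_\infty$. This
cannot be done strictly.

\begin{Proposition}
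Over a field of characteristic zero, no functor $\calV_\infty\to\calL$ agrees with
$D$ on objects and on split morphisms.
\end{Proposition}

\begin{proof}
By Theorem~\ref{unique}, such a functor agrees with $D$ on all morphisms of
$\calV$ between flat V-data. Let $e,h,f$ be the standard basis of
$\mathfrak{sl}_2$, and let $A=\Bbbk[\epsilon]$ with $|\epsilon|=-1$. Take
\[
\frh=A\otimes\mathfrak{sl}_2,\qquad\fra=Ae,\qquad\frp=Ah\oplus Af,\qquad
E=\partial/\partial\epsilon .
\]
Let $\frh^{\mathrm{ab}}$ be the same datum with zero bracket. Then
$\phi=\exp(\ad f)$ is an automorphism of both, and $\phi e=e-h-f$. By
\eqref{recursion}, $U_\phi=\id$ for $\frh^{\mathrm{ab}}$, whereas for $\frh$
\[
U^2_\phi(e\cdot e)=\Pi[e-h-f,e]=-2e\ne0 .
\]

Write the vector field of $\frh[1]$ as $d+\beta$, with $d$ linear and $\beta$
quadratic. The coefficient of $\beta$ is $A$-bilinear. Multiplying it by
$\epsilon$, with a suitable overall sign, gives a quadratic vector field $Y$ of
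degree $0$ with $[d,Y]=\beta$. Also $[\beta,Y]=0$, because $[\beta,\beta]=0$.
Hence $\exp(-Y)\,d\,\exp(Y)=d+\beta$. Since $\frp$ is closed under the bracket and
under $\epsilon$, the map $\exp(Y)$ is an isomorphism $\frh\to\frh^{\mathrm{ab}}$
in $\calV_\infty$. It commutes with $\phi$. A functor would thus conjugate
$U_\phi\neq\id$ into $\id$, which is impossible.
\end{proof}

\subsection{Arbitrary complements}

Let $\Bbbk$ be a field of characteristic zero, and allow $\fra$ to be any graded
vector space complement of the subalgebra $\frp$. Let $\calU\frh$ be the
enveloping algebra. By the Poincar\'e--Birkhoff--Witt theorem, symmetrization is
an isomorphism of coalgebras
\[
S(\fra)\cong\calU\frh/(\calU\frh)\frp .
\]
Following Bordemann \cite{Bo}, let $\rho(x)$ be the coderivation given by left
multiplication with $x$. For adapted $E$, the derivation $E-\ad c$ induces a
coderivation of the quotient; let $Q_E$ be its sum with $\rho(c)$. Then
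$\rho(x)1=\Pi x$ and $Q_E1=c$, and Lemmas~\ref{commute} and~\ref{induced} hold by
construction. Define $\calV$, $\calE$ and $D$ as before.

\begin{Theorem}
In this setting Theorem~\ref{functor}, apart from the formulae \eqref{recursion}
and \eqref{CSformula}, and Theorem~\ref{localization} remain true.
\end{Theorem}

\begin{proof}
The map $U_\phi$ is induced by $\calU\phi$. It is thus a coalgebra morphism, hence
a formal map, and $U^1_\phi=\Pi\phi$. The proofs of (i), (iii) and (iv) are
unchanged.

In subsection~\ref{s:zigzag}, the only step that needs a new argument is the
construction of the section $s$ of $q$. A linear section now suffices, so we must
show that $q$ is onto. Both sides of the equation in \eqref{stabilizer} are
coderivations along $F$. They are therefore equal as soon as their projections to
$\fra_2$ are. For $f\in\Hom(S_1,\fra_2)$ and a word $m$, the element
$\pr(f\star F)(m)$ equals $f(m)$ plus terms involving $f$ on shorter words only.
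So $\pr(f\star F)=\pr F\rho_1(x)$ can be solved for $f$ by induction on word
length.
\end{proof}

\section{Applications}\label{s:app}

\subsection{Submanifolds and V-data}

Let $C$ be a closed embedded submanifold of a manifold $M$, with normal bundle
$NC$. Let $\frh$ be the Lie algebra of germs along $C$ of multivector fields,
shifted by one, with the Schouten--Nijenhuis bracket. Restriction to $C$ followed
by projection gives a map $\Pi\colon\frh\to\fra:=\Gamma(\Lambda NC)[1]$, whose
kernel $\frp$ is a subalgebra.

By a tubular neighbourhood $\tau$ we mean a germ along $C$ of a diffeomorphism
from $NC$ to $M$ inducing the identity on $C$ and on $NC$. It lifts $a\in\fra$ to
a vertical, fibrewise constant multivector field $a^\tau$. These lifts form an
abelian complement to $\frp$. We fix one tubular neighbourhood $\sigma$ and use it
to define $\rho$. A Poisson structure $\pi$ then gives the $L_\infty$-structure
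$\rho(\pi)$ on $\fra$ of \cite{OP,CF}; see also \cite[\S4.1]{CS}.

A vector field $X$ near $C$ is Euler-like if $Xh-h$ vanishes to second order on
$C$ for every function $h$ vanishing on $C$. We use two results of Bursztyn, Lima
and Meinrenken \cite[\S2]{BLM}. First, pushing forward the Euler field of $NC$ is
a bijection from tubular neighbourhoods to germs of Euler-like vector fields.
Second, if a map of pairs $f\colon(M_1,C_1)\to(M_2,C_2)$ relates two Euler-like
vector fields, then the corresponding tubular neighbourhoods satisfy
\begin{equation}\label{linear}
f\circ\tau_1=\tau_2\circ Nf .
\end{equation}

\subsection{Transverse Poisson maps}

Call a smooth map $f\colon(M_1,C_1,\sigma_1)\to(M_2,C_2,\sigma_2)$
\textsf{transverse} if it is transverse to $C_2$ and $C_1=f^{-1}(C_2)$. No
compatibility with $\sigma_1$ and $\sigma_2$ is required. Then $Nf$ is a fibrewise
isomorphism, so it defines a pullback $f^*\colon\fra_2\to\fra_1$.

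\begin{Theorem}\label{poisson}
To each transverse map $f$ one can assign a formal map
$f^!\colon S(\fra_2)\to S(\fra_1)$ with linear part $f^*$, in such a way that
$\id^!=\id$, $(gf)^!=f^!g^!$, and
\begin{equation}\label{equivariant}
f^!\rho_2(x_2)=\rho_1(x_1)f^!\qquad\text{for all $f$-related }
x_1\in\frh_1,\ x_2\in\frh_2 .
\end{equation}
In particular, if $f$ is a Poisson map, then $f^!$ is an $L_\infty$-morphism.
\end{Theorem}

\begin{proof}
\emph{Linearizable maps.} Call $f$ linearizable if \eqref{linear} holds for some
$\tau_1$, $\tau_2$; we then say that $f$ is linear for this choice. The
$f$-related pairs $(x_1,x_2)$ form a Lie algebra $\frk$, and they satisfy
$\Pi x_1=f^*\Pi x_2$. The pairs $((f^*a)^{\tau_1},a^{\tau_2})$, $a\in\fra_2$, form
an abelian complement in $\frk$ to the subalgebra defined by $\Pi x_2=0$. The
projections $q_i\colon\frk\to\frh_i$ are morphisms of V-algebras, and $q_2$ is
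\'etale. By Theorem~\ref{functor},
\[
f^!:=U_{q_1}U_{q_2}^{-1}
\]
satisfies \eqref{equivariant} and has linear part $f^*$.

As $U_{q_2}$ is onto, $1$ generates $S(\fra_2)$ under the operators
$\rho_2(a^{\tau_2})$. So $f^!$ is the only formal map satisfying
\eqref{equivariant} for the pairs of lifts. It follows that $f^!$ does not depend
on $\tau_1$ and $\tau_2$, and that $\id^!=\id$. It also follows that
\begin{equation}\label{common}
(gf)^!=f^!g^!\quad\text{if $f$ and $g$ are linear for a common choice of }
\tau_1,\tau_2,\tau_3 .
\end{equation}

\emph{Closed embeddings.} If $f$ is a transverse closed embedding, then for every
$\tau_1$ there is a $\tau_2$ satisfying \eqref{linear}. To see this we extend the
Euler-like vector field of $\tau_1$. Near a point of $C_1$ choose coordinates
$(x,y,z)$ with $M_1=\{z=0\}$ and $C_2=\{y=0\}$, and extend independently of $z$.
Near other points of $C_2$, away from $M_1$, take any Euler-like field. Then glue
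with a partition of unity. In particular, \eqref{common} applies to any two
composable transverse closed embeddings.

\emph{General maps.} Write $f=p_2\gamma_f$, where
$\gamma_f\colon M_1\to M_1\times M_2$ is the graph and $p_2$ the projection. Give
the product the submanifold $M_1\times C_2$ and the tubular neighbourhood
$\id\times\sigma_2$. Both factors are transverse and linearizable, and we set
$f^!:=\gamma_f^!\,p_2^!$.

Let $x_1$, $x_2$ be $f$-related, and regard $x_2$ as a multivector field on the
product. Along the graph, $(\gamma_f)_*x_1-x_2$ is a section of the subbundle
$\Ker\Lambda Tp_2$. Extend it to a section $y$ of this subbundle near
$M_1\times C_2$. Then $x_1$ is $\gamma_f$-related to $x_2+y$, which is
$p_2$-related to $x_2$. This proves \eqref{equivariant}. By uniqueness, the two
definitions of $f^!$ agree when $f$ is linearizable.

\emph{Composition.} Let $g\colon M_2\to M_3$ be transverse. Each product of the
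$M_i$ carries the submanifold and the tubular neighbourhood coming from its last
factor. Let
\[
p_{23}\colon M_1\times M_2\times M_3\to M_2\times M_3,\quad
p_3\colon M_2\times M_3\to M_3,\quad
p_3'\colon M_1\times M_3\to M_3
\]
be the projections. We have
\begin{align*}
\gamma_g\,p_2&=p_{23}\,(\id\times\gamma_g),\\
(\id\times\gamma_g)\,\gamma_f&=(\gamma_f\times\id)\,\gamma_{gf},\\
p_3\,p_{23}\,(\gamma_f\times\id)&=p_3' .
\end{align*}
Rule \eqref{common} applies to every composite here. In the first line, linearize
$\gamma_g$ and take products with $M_1$. In the second, all maps are closed
embeddings. In the third, use the neighbourhoods induced by $\sigma_3$. Therefore
\begin{align*}
f^!g^!=\gamma_f^!\,p_2^!\,\gamma_g^!\,p_3^!
&=\gamma_f^!\,(\id\times\gamma_g)^!\,p_{23}^!\,p_3^!\\
&=\gamma_{gf}^!\,(\gamma_f\times\id)^!\,p_{23}^!\,p_3^!
=\gamma_{gf}^!\,(p_3')^!=(gf)^! .\qedhere
\end{align*}
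\end{proof}

\begin{Corollary}
Let $C$ be a closed embedded submanifold of a Poisson manifold $M$. The
$L_\infty$-structures defined by different tubular neighbourhoods are related by
canonical isomorphisms satisfying the cocycle condition. The group of all Poisson
diffeomorphisms of $M$ preserving $C$ acts on each of them by
$L_\infty$-automorphisms.
\end{Corollary}

\begin{proof}
Apply Theorem~\ref{poisson} to the identity of $M$, regarded as a map
$(M,C,\sigma)\to(M,C,\sigma')$, and let a diffeomorphism $f$ act by $(f^{-1})^!$.
\end{proof}

\begin{Remark}
For coisotropic $C$, isomorphisms for changes of tubular neighbourhood are also
obtained in \cite{AM}, by exponentiating formal vector fields. The maps $f^!$ are
close in spirit to Voronov's nonlinear pullbacks \cite{V3}, which give
$L_\infty$-morphisms between homotopy Poisson structures related by a formal
canonical relation.
\end{Remark}

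\appendix

\section*{Appendix. Proof of Lemma~\ref{cayley}}

We argue by induction on $n$, the case $n=0$ being trivial. For a partition
$\mathcal B$ of a subset of $\{1,\dots,n\}$, let $y_{\mathcal B}$ be the product
of the $y_B$, $B\in\mathcal B$, with its Koszul sign. By induction,
$X_I1=\sum_{\mathcal B}y_{\mathcal B}$ for every $I\subset\{2,\dots,n\}$, where
$\mathcal B$ runs over the partitions of $I$.

Apply $X_1$ to this expansion of $X_2\cdots X_n1$. By \eqref{vf}, each resulting
term is given by a partition of $\{2,\dots,n\}$ together with a choice of the
blocks that are fed into $\pr X_1$. Let $I$ be the union of the chosen blocks and
$J$ the union of the others. Then
\[
X_1\cdots X_n1=\sum_{I\sqcup J=\{2,\dots,n\}}\ \sum_{\mathcal B',\mathcal B''}
\pm(\pr X_1y_{\mathcal B'})\,y_{\mathcal B''},
\]
where $\mathcal B'$ runs over partitions of $I$ and $\mathcal B''$ over partitions
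of $J$. The sum over $\mathcal B'$ turns the first factor into
$\pr X_1X_I1=y_{\{1\}\cup I}$. Finally, the pairs $(I,\mathcal B'')$ correspond
bijectively to the partitions of $\{1,\dots,n\}$, with $\{1\}\cup I$ as the block
containing $1$. All signs are Koszul signs for reordering $X_1,\dots,X_n$, so they
agree with those in the statement. \qed

\end{document}
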